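# Product Formulas, Periodic Promotion, and Periodic Rowmotion Are Independent Properties of Posets

Claude

*Autonomous unpublished manuscript*

## Abstract

Promotion is a jeu de taquin operation on the linear extensions of a poset, and rowmotion is an operation on its bounded P-partitions. Hopkins observed that these operations tend to have their "expected" periods for the posets whose order polynomials have product formulas. He asked for formal relations between the three properties, and reported no counterexample to the implications "rowmotion ⇒ promotion ⇒ product formula". We disprove both implications. In fact each of the eight combinations of the three properties occurs for infinitely many distributive lattices of width two. We also obtain three infinite families of posets having all three properties. They are indexed by solutions of Pell equations.

*Mathematics Subject Classifications:* Primary 06A07, 05E18; Secondary 05A15, 11D09.

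## 1. Introduction

Here is a question about three computations that can be made with any finite poset.

**Three Coincidences Problem.** *Take a poset with p elements, all of whose maximal chains have h − 1 elements. First count its order preserving maps to {0, 1, …, m}. The answer is a polynomial in m, and for a few posets this polynomial splits into simple linear factors. Next number the poset with 1, …, p in an order preserving way, and repeatedly slide out the smallest number. For a few posets every numbering returns after p slides. Finally take an order preserving map, and repeatedly sweep down through the poset, reflecting each value within the range allowed by its neighbors. For a few posets every map returns after h sweeps. All three coincidences occur for a rectangular Young diagram. Does any one of them force another? Do any two of them force the third?*

The slide is Schützenberger's *promotion* [St1]. The sweep is the piecewise-linear *rowmotion* of Einstein and Propp [E-P]. For rectangles the product formula is MacMahon's, and proofs of the two periodicities appear in [Hai] and [GR2]. The product formula extends to all minuscule posets [Pr1].

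Hopkins surveyed the known examples in [Hop] and proposed the heuristic that the three properties go together. This heuristic has led to new theorems on promotion [H-R] and on plane partitions [H-L]. It was known that a product formula does not force the periodicities, and that good promotion does not force good rowmotion. But in the other direction no counterexample was known to

$$\text{good rowmotion}\ \Rightarrow\ \text{good promotion}\ \Rightarrow\ \text{product formula}.$$

Problem 1.1 of [Hop] asks for formal relations between the three properties. Problem 1.2 asks for more posets having all three.

We show that no implication holds among the three properties, even from two of them to the third. This remains so for distributive lattices of width two. Hopkins' problem is open-ended, and what we settle is the question of logical implications under the criteria of his Section 1.1. The failure of the two displayed implications does not depend on the fine points of those criteria. Rowmotion can have exactly the expected period while promotion has superpolynomial order. And both operations can have their expected periods while the order polynomial has non-real roots.

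We also find infinitely many new posets having all three properties. The smallest of these consists of a six element chain with three incomparable elements placed above it. Its order polynomial is

$$\frac{(m+1)(m+2)^2(m+3)(m+4)(m+5)(m+6)^2(m+7)}{60480}.$$

The constructions are elementary. We attach a long chain, or *neck*, to a fixed poset. This changes p and h, but it changes neither promotion nor the essential part of rowmotion. The two periodicities then become congruence conditions on the length of the neck, while the product formula becomes a Diophantine condition. Long necks were used in Section 2 of [Pr2] to give arbitrary posets the jeu de taquin property. Our description of rowmotion is a piecewise-linear form of the homogeneous rowmotion and the w-tuples of Grinberg and Roby [GR1], who also treated the attachment of antichains.

Section 2 contains the definitions needed to read the main results in Section 3. Sections 4, 5, and 6 treat promotion, rowmotion, and order polynomials respectively. Section 7 determines all three properties for the first non-trivial class of graded posets. The main results are proved in Section 8.

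## 2. Definitions of the Three Properties

Let P be a poset with p elements. We say P is *graded with r ranks* if every maximal chain has r elements. In that case we denote the ranks by $P_1,\dots,P_r$ and set $h := r+1$. The *excess* of P is $s := p-r$.

The *ordinal sum* $P\oplus Q$ is formed by placing every element of P below every element of Q. Let $C_k$ be the k element chain, let $A_k$ be the k element antichain, and set $R(a,b) := C_a\times C_b$. Attaching a neck, that is, replacing Q by $Q\oplus C_k$, does not change the excess.

A *linear extension* of P is an order preserving bijection from P to $\{1,\dots,p\}$. Its *promotion* is computed as follows. Erase the label 1. While the vacant element is not maximal, move into it the smallest label on the elements which cover it. Then write $p+1$ in the vacancy and subtract 1 from every label. This defines a permutation $\partial$ of the linear extensions.

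A *P-partition of height m* is an order preserving map $f:P\to\{0,\dots,m\}$. The *order polynomial* $\Omega_P(m)$ counts these maps. Adjoin a least element $\hat0$ and a greatest element $\hat1$ to P, and set $f(\hat0):=0$ and $f(\hat1):=m$. For $x\in P$, let $U(x)$ be the minimum of f on the elements covering x. Let $D(x)$ be the maximum of f on the elements covered by x. The *toggle* at x replaces $f(x)$ by $U(x)+D(x)-f(x)$. For graded P, *rowmotion* Row toggles all of the elements of $P_r$, then those of $P_{r-1}$, and so on down to $P_1$.

**Definition.** A graded poset P has property

- **(F)** if every root of $\Omega_P$ lies in $\frac12\mathbb Z$;
- **(P)** if $\partial^{\,p}$ is induced by an automorphism of P;
- **(R)** if one automorphism of P induces $\mathrm{Row}^h$ on the P-partitions of every height.

It has (F) *strictly* if the roots are integers. It has (P) or (R) *strictly* if the automorphism is the identity.

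The strict forms are the ones called ideal in [Hop], where half-integer roots and involutive automorphisms are also accepted. So Hopkins' criteria lie between our strict and non-strict forms.

## 3. Main Results and Overview of Proof

Our main result is:

**Theorem 3.1.** *Let S be any subset of* {(F), (P), (R)}. *There are infinitely many distributive lattices of width two which have the properties in S strictly and do not have the properties outside S.*

The failures can be severe:

**Theorem 3.2.** *There are infinitely many connected graded posets of each of the following kinds.*

(a) *Property* (R) *holds strictly, but promotion has order at least* $2^{\sqrt p}$.

(b) *Property* (P) *holds strictly, but rowmotion has arbitrarily long orbits as the height varies.*

(c) *Properties* (P) *and* (R) *hold strictly, but the order polynomial has a non-real root.*

Proposition 4.1 shows that promotion acts separately on the summands of an ordinal sum. Proposition 5.1 splits rowmotion into a cyclic shift of order h and a map on "profiles". By Proposition 5.2, the profile map also acts separately on the summands. So (P) and (R) are controlled by congruences on the length of a neck. In contrast, Theorem 6.3 shows that for excess at least two, the neck lengths giving (F) have density zero. Yet there can be infinitely many of them: for the posets of Sections 7 and 8 they are the solutions of Pell equations. One solution in a residue class then yields infinitely many in that class.

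## 4. Sliding Through an Ordinal Sum

A linear extension of $P\oplus Q$ consists of a linear extension of P and a linear extension of Q, with $|P|$ added to the labels of the latter.

**Proposition 4.1.** *Under this identification,* $\partial_{P\oplus Q}=\partial_P\times\partial_Q$.

Proof. The vacancy starts in P. It moves as it does for $\partial_P$ until it reaches a maximal element of P. That element is covered by all of the minimal elements of Q, so it receives the label $|P|+1$. This is the label which $\partial_P$ would write there. It is also the smallest label of Q. Hence the vacancy now starts, moves, and is filled in Q as it is for $\partial_Q$. ▯

In particular a neck does not affect promotion. Let N be the poset on $\{x,u,v,w\}$ with relations $x<v$, $u<v$, and $u<w$. Then $R(2,3)=C_1\oplus N\oplus C_1$. Let M be the poset on the same set with only the relations $x<v$ and $u<w$.

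**Lemma 4.2.** *Promotion has order k on* $A_k$, *order 4 on M, and order 6 on N. For* $A_3$, *M, and N, no non-identity power of promotion is induced by an automorphism.*

Proof. On $A_k$, promotion sends a labeling $\ell$ to $\gamma\circ\ell$, where $\gamma$ is a fixed k-cycle. Suppose $\gamma^n\circ\ell=\ell\circ\delta$ for every $\ell$. Then $\gamma^n$ is central in the symmetric group, and for $k=3$ this forces $\gamma^n=1$.

A linear extension of M is a word with two a's and two b's, which records the chain receiving each label. Promotion moves the first letter to the end. The one non-trivial automorphism interchanges the letters. Odd rotations do not send aabb to bbaa, and even rotations do not send abab to baba.

For N we may compute in $R(2,3)$. Writing tableaux by rows, the orbits are

$$135/246\leftrightarrow124/356,\qquad 123/456\to125/346\to134/256\to123/456 .$$

The poset N has no non-trivial automorphism. ▯

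## 5. Profiles, Gaps, and Rowmotion

Let P be graded, and set $P_0:=\{\hat0\}$ and $P_h:=\{\hat1\}$. A *profile* of P is an integer valued function on P, considered up to the addition of a separate constant on each rank. Every P-partition f has a profile. For $1\le i\le h$, the *i*th *gap* of f is

$$g_i:=\min\{f(y)-f(x):\ x\in P_{i-1},\ y\in P_i,\ y\text{ covers }x\}.$$

Each choice of a profile and of gaps $g_1,\dots,g_h\ge0$ arises from exactly one pair $(m,f)$. Indeed, starting from $f(\hat0)=0$, the gaps determine the additive constants rank by rank, and the last constant is m.

**Proposition 5.1.** *Rowmotion permutes the gaps by a fixed h-cycle. It acts on the profile by a bijection* $\rho_P$ *which does not depend on the gaps. Hence an automorphism of P induces* $\mathrm{Row}^h$ *for all heights if and only if it induces* $\rho_P^{\,h}$ *on profiles.*

Proof. Consider the toggling of the rank $P_i$. Adding constants to f on the ranks $i-1$, $i$, and $i+1$ changes $U+D-f$ by a constant on $P_i$. So this toggling induces an involution on profiles. Also, we have

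$$g_i=\min_{x\in P_i}\big(f(x)-D(x)\big),\qquad g_{i+1}=\min_{x\in P_i}\big(U(x)-f(x)\big).$$

The toggle at x interchanges $f(x)-D(x)$ with $U(x)-f(x)$. So toggling $P_i$ interchanges $g_i$ with $g_{i+1}$ and fixes the other gaps. The product of these transpositions for $i=r,\dots,1$ is an h-cycle. The last statement follows because automorphisms fix every gap. ▯

**Proposition 5.2.** *If P and Q are graded, then* $\rho_{P\oplus Q}=\rho_P\times\rho_Q$.

Proof. Only the toggles in the top rank of P and the bottom rank of Q are affected by forming the sum. On the top rank of P, the function U is constant both in P and in $P\oplus Q$. The value of this constant does not affect the new profile. The same is true of D on the bottom rank of Q. ▯

A chain has only one profile, so a neck does not affect $\rho$. Set $t^+:=\max(t,0)$.

**Lemma 5.3.** *On* $A_k$ *the map* $\rho$ *is negation. It has order 3 on M and order 5 on N. For* $A_3$, *M, and N, no non-identity power of* $\rho$ *is induced by an automorphism.*

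Proof. On an antichain, rowmotion sends f to $m-f$. The profile $(-1,0,0)$ of $A_3$ is not a rearrangement of the profile $(1,0,0)$.

For M and N, use the coordinates $z_0:=f(v)-f(w)$ and $z_1:=f(x)-f(u)$. Toggling the upper rank changes $z_0$ to some $z_2$. Toggling the lower rank then changes $z_1$ to some $z_3$.

For M we get $(z_2,z_3)=(z_1-z_0,\,-z_0)$. This linear map has order 3, while the non-trivial automorphism has order 2.

For N we get two steps of the recurrence $z_{k+1}=z_k^+-z_{k-1}$. This is the piecewise-linear form of Lyness' recurrence. Its next five terms after $z_0,z_1$ are

$$z_1^+-z_0,\quad \max(0,z_0,z_1)-z_0-z_1,\quad z_0^+-z_1,\quad z_0,\quad z_1 .$$

So $\rho_N^5=1$. Since $\rho_N(1,0)=(-1,0)$, the order is 5. ▯

Form $N'$ from N by adjoining an element $x'$ which is less than v and is comparable to nothing else.

**Lemma 5.4.** *The map* $\rho_{N'}$ *has arbitrarily long orbits.*

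Proof. Consider profiles with $|f(x)-f(x')|=1$. Rowmotion preserves this condition. Set $z:=f(v)-f(w)$ and $a:=\max(f(x),f(x'))-f(u)$. Rowmotion first replaces z by $\tilde z:=a^+-z$, and then replaces a by $\tilde z^{\,+}-a+1$. If $1\le z\le a$, then five applications give

$$(z,a)\to(a-z,\,1-z)\to(z-a,\,z)\to(a,\,1+a-z)\to(1-z,\,z-a)\to(z-1,\,a).$$

Hence an orbit passing through $(z,a)=(n,n)$ has at least $n+1$ members. ▯

## 6. Necks and Roots

We use the following facts from Section 3.15 of [St2]. For any poset P,

$$\Omega_P(m)=\sum_j w_j\binom{m+p-j}{p},\tag{6.1}$$

where $w_j$ counts the linear extensions having j descents with respect to a natural labeling. Set $W_P(t):=\sum_j w_jt^j$. If P is graded with excess s, then $W_P$ has degree s, with $w_0=1$ and $w_j=w_{s-j}$. The descent interpretation gives $W_{P\oplus Q}=W_PW_Q$. So a neck does not affect W.

For the rest of this section, fix a graded poset Q with excess $s\ge2$, and write $W:=W_Q$. Let $Q_p$ be the p element poset obtained by attaching a neck to Q. It has $r=p-s$ ranks. Removing the common factors from (6.1) gives

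$$\Omega_{Q_p}(m)=\frac{(m+1)\cdots(m+r)}{p!}\,E_p(m),\qquad E_p(m):=\sum_{j=0}^s w_j\prod_{i=0}^{j-1}(m-i)\prod_{i=j}^{s-1}(m+p-i).\tag{6.2}$$

**Lemma 6.1.** *If* $W=(1+t)^s$, *then* $E_p$ *has a non-real root.*

Proof. Set $X:=m+h/2$ and $X_j:=X+s/2-j$. Then

$$p!\binom{m+p-j}{p}=X_j^{\,p}-\frac{p^3-p}{24}X_j^{\,p-2}+\cdots .$$

Under the weights $w_j/2^s$, the quantity $s/2-j$ has mean 0 and variance $s/4$. So $\Omega_{Q_p}$ is a constant multiple of

$$X^p+\left(\binom p2\frac s4-\frac{p^3-p}{24}\right)X^{p-2}+\cdots .$$

Hence the squares of its roots in X sum to $(p^3-p)/12-p(p-1)s/4$. The roots $m=-1,\dots,-r$ contribute $(r^3-r)/12$ to this sum. The roots of $E_p$ therefore contribute $-s(s-1)(3p-s-1)/12$, which is negative. ▯

**Lemma 6.2.** *For large p the roots of* $E_p$ *can be listed as* $\alpha_1(p),\dots,\alpha_s(p)$ *so that, for certain non-zero constants* $\theta_i$ *and for every fixed d,*

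$$\alpha_i(p)/p\to\theta_i\qquad\text{and}\qquad\alpha_i(p+d)-\alpha_i(p)\to d\,\theta_i .$$

*If all of the* $\theta_i$ *are rational, then no* $Q_p$ *has* (F).

Proof. The expression $p^{-s}E_p(p\mu)$ is a polynomial in $\mu$ and $1/p$. It has degree s in $\mu$, with constant leading coefficient $W(1)$. At $1/p=0$ it equals $\sum_j w_j\mu^j(1+\mu)^{s-j}$. Let $\theta_1,\dots,\theta_s$ be the roots of this last polynomial. None of them is 0 or $-1$, since $w_0=w_s=1$.

By Puiseux's theorem, for some $n\ge 1$ the roots in $\mu$ are convergent power series in $p^{-1/n}$ whose constant terms are the $\theta_i$. Multiply these series by p to obtain the $\alpha_i(p)$. Then $\alpha_i(p)/p$ and the derivative $\alpha_i'(p)$ both tend to $\theta_i$. The two limits follow.

The numbers $\theta_i/(1+\theta_i)$ are the roots of W. This polynomial is monic, has constant term 1, and has non-negative integer coefficients. So its only possible rational root is $-1$. If all of the $\theta_i$ are rational, then $W=(1+t)^s$ and Lemma 6.1 applies. ▯

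For a poset P with (F), Hopkins defined a q-analog of the number of linear extensions:

$$e(P;q):=\prod_{j=1}^p(1-q^{\kappa j})\Big/\prod_\alpha(1-q^{-\kappa\alpha}).$$

Here $\alpha$ runs over the roots of $\Omega_P$, with $\kappa=1$ if they are all integers and $\kappa=2$ otherwise. He observed that this is a polynomial in the known examples.

**Theorem 6.3.** *Let T be the set of those p for which* $Q_p$ *has* (F).

(a) *If T is infinite, then the differences between its consecutive members tend to infinity. So T always has density zero.*

(b) *There are only finitely many* $p\in T$ *for which* $e(Q_p;q)$ *is a polynomial.*

Proof. (a) Otherwise there is some $d\ge1$ such that p and $p+d$ both lie in T infinitely often. Then each $d\theta_i$ is a limit of members of $\frac12\mathbb Z$. Hence each $\theta_i$ is rational, and Lemma 6.2 implies that T is empty.

(b) After cancellation, the numerator of $e(Q_p;q)$ is $\prod_{j=r+1}^p(1-q^{\kappa j})$. Suppose the quotient is a polynomial. Then this numerator vanishes at a primitive root of unity of order $\kappa|\alpha_i(p)|$. So $j/\alpha_i(p)$ is an integer for some j with $p-s<j\le p$. If this happens for infinitely many p, then each $1/\theta_i$ is an integer. Again Lemma 6.2 gives a contradiction. ▯

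**Corollary 6.4.** *Suppose Q has* (P) *and* (R). *Then* $Q_p$ *has* (P) *and* (R) *for every p in some infinite arithmetic progression. It has* (F) *for only a density zero subset of this progression.*

Proof. By Proposition 5.1, the map $\rho_Q$ has finite order. Take the length of the neck to be a common multiple of the orders of $\partial_Q$ and $\rho_Q$. Apply Propositions 4.1, 5.1, and 5.2, and then Theorem 6.3. ▯

For example, this applies to every rectangle $R(a,b)$ with $a\ge2$ and $b\ge3$. Its excess is $(a-1)(b-1)$, and it satisfies $\partial^{ab}=1$ by [Hai] and $\mathrm{Row}^{a+b}=1$ by [GR2].

## 7. The Posets of Excess Two

A graded poset of excess two has either one rank of size three or two ranks of size two. Its other ranks are single elements. Two adjacent ranks of size two form M, N, or $A_2\oplus A_2$. So the poset is an ordinal sum of single elements with $A_3$, with M, with N, or with two copies of $A_2$. We call this part its *core*. Here $h=p-1$.

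**Theorem 7.1.** *A graded poset of excess two with p elements has the three properties exactly under the conditions below, where y denotes an integer. In the first three rows, each property holds strictly whenever it holds.*

| Core | (F) | (P) | (R) |
|---|---|---|---|
| $A_3$ | $(p-2)^2-3y^2=1$ | $3\mid p$ | $2\mid p-1$ |
| $M$ | $(p-2)^2-3y^2=1$ | $4\mid p$ | $3\mid p-1$ |
| $N$ | $(p-3)^2-5y^2=4$ | $6\mid p$ | $5\mid p-1$ |
| $A_2,\ A_2$ | never | always | always |

Proof. Automorphisms preserve ranks, so they act separately on the summands. The last two columns now follow from Propositions 4.1, 5.1, and 5.2 and Lemmas 4.2 and 5.3. For the last row, note that $\partial$ and $\rho$ both act on $A_2$ as its non-trivial automorphism.

The four cores have 6, 6, 5, and 4 linear extensions. Hence $W=1+ct+t^2$ with $c=4,4,3,2$ respectively. Lemma 6.1 disposes of $c=2$. In general (6.2) gives

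$$E_p(m)=(c+2)\,m(m+p-1)+p(p-1).$$

Its roots are $(1-p\pm y)/2$, where $y^2=(p-1)^2-4p(p-1)/(c+2)$. So (F) holds exactly when y is an integer. For $c=4$ the equation becomes $3y^2=(p-1)(p-3)$, and for $c=3$ it becomes $5y^2=(p-1)(p-5)$. These are the stated equations. Each of them forces $y\equiv p-1 \pmod 2$, so the roots are integers. ▯

**Lemma 7.2.** *Let* $d\in\{3,5\}$ *and* $n\ge1$. *Suppose* $x_0^2-dy_0^2=k$ *for positive integers* $x_0,y_0$. *Then* $x^2-dy^2=k$ *has infinitely many positive solutions with* $x\equiv x_0\pmod n$.

Proof. Let $\varepsilon$ be $2+\sqrt3$ or $9+4\sqrt5$ respectively. It has norm 1, so it is a unit in the finite ring $\mathbb Z[\sqrt d]/(n)$. Hence $\varepsilon^j\equiv1 \pmod n$ for some $j\ge1$. Multiply $x_0+y_0\sqrt d$ by the positive powers of $\varepsilon^j$. ▯

**Corollary 7.3.** *For each of the cores* $A_3$, *M, and N, there are infinitely many connected posets with that core which have* (F), (P), *and* (R) *strictly.*

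Proof. The respective rows of the table are satisfied by $(p,y)=(9,4)$, $(28,15)$, and $(6,1)$. Apply Lemma 7.2 with $n=60$. ▯

These families begin with $p=9,99,1353$, with $p=28,364$, and with $p=6,126,846$. The case $p=6$ includes the rectangle $R(2,3)$. By Theorem 6.3(b), the q-analog $e(P;q)$ is a polynomial for only finitely many of these posets. So the three properties together do not imply that further part of the heuristic.

## 8. The Eight Patterns

Define

$$L_p:=R(2,3)\oplus C_{p-6},\qquad L'_p:=R(2,3)\oplus R(2,2)\oplus C_{p-10}.$$

These are ordinal sums of distributive lattices, and so they are distributive lattices. Each has p elements and width two.

*Proof of Theorem 3.1.* The lattice $L_p$ has excess two and core N. Theorem 7.1 gives the following table.

| $p \bmod 30$ | (P) | (R) | A solution $(p,y)$ for (F) |
|---|---|---|---|
| 6 | yes | yes | $(6,1)$ |
| 21 | no | yes | $(21,8)$ |
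| 10 | no | no | $(10,3)$ |
| 0 | yes | no | |

By Theorem 6.3(a), each of these four residue classes contains infinitely many p for which $L_p$ does not have (F). This provides the four patterns without (F). By Lemma 7.2, each of the first three classes contains infinitely many p for which $L_p$ has (F) strictly. This provides three more patterns.

It remains to obtain (F) and (P) without (R). Consider $L'_p$ for $30\mid p$. It has excess three, so $h=p-2$. Promotion has order 6 on $R(2,3)$ and order 2 on $R(2,2)$, so $\partial^{\,p}=1$. Every automorphism of $L'_p$ fixes the summand $R(2,3)$ pointwise. Since $5\nmid h$, we have $\rho_N^{\,h}\ne1$. So (R) fails.

Here $W=(1+t)(1+3t+t^2)=1+4t+4t^2+t^3$. Writing $b:=m+h$, we obtain from (6.2)

$$\begin{aligned}E_p(m)&=b(b+1)(b+2)+4mb(b+1)+4m(m-1)b+m(m-1)(m-2)\\&=(2m+h)\big(5m(m+h)+p(p-1)\big).\end{aligned}$$

Its roots are $-h/2$ and $(-h\pm y)/2$, where $5y^2=5h^2-4p(p-1)$. This equation can be rewritten as

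$$(p-8)^2-5y^2=44 .$$

It has the solution $(p,y)=(120,50)$. By Lemma 7.2, it has infinitely many solutions with $30\mid p$. For these solutions h and y are even, so (F) holds strictly. ▯

*Proof of Theorem 3.2.* (a) Take $A_1\oplus A_2\oplus\cdots\oplus A_n$ with $n\ge7$ odd. Here $\rho$ is negation and $h=n+1$ is even, so $\mathrm{Row}^h=1$. By Proposition 4.1 and Lemma 4.2, the order of promotion is $\mathrm{lcm}(1,\dots,n)$. This is at least $2^n$ for $n\ge7$ by [Nai], and $p\le n^2$.

(b) Attach a neck to $N'$ so that p is a multiple of the order of $\partial_{N'}$. Then $\partial^{\,p}=1$ by Proposition 4.1. Every profile is the profile of some P-partition. So Proposition 5.2 and Lemma 5.4 provide arbitrarily long rowmotion orbits.

(c) Take the ordinal sum of n copies of $A_2$, with $n\ge3$ odd. Both $\partial$ and $\rho$ have order 2, and both $p=2n$ and $h=n+1$ are even. So (P) and (R) hold strictly. Here $W=(1+t)^n$, and Lemma 6.1 provides a non-real root. ▯

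All of our examples are ordinal sums. We have not decided whether the heuristic becomes a theorem under additional hypotheses. Theorem 6.3(b) suggests that the polynomiality of $e(P;q)$ should be one of them.
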